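\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\vb}[1]{\mathbf{#1}}

\begin{document}
\title{Exact Entanglement of Atomic Clock Qubits using a Few Pulses of an Optical Frequency Comb}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that four equal Raman pulses of finite duration can give a hyperfine clock qubit an exact spin-dependent momentum kick when one beam is circularly polarized. Diffraction, light shifts and hyperfine evolution during the pulses leave no error. With the usual crossed linear polarizations, we prove that no finite train of instantaneous pulses gives an exact kick. Eight kicks, each derived from one pulse of a frequency comb, maximally entangle two trapped ions at any temperature and to all orders in the Lamb-Dicke parameter. Twenty do so in less than a trap period. These results neglect photon scattering and motion during a kick. We bound the latter rigorously, obtaining a kick infidelity below $10^{-7}$ for a cold $^{171}$Yb$^+$ ion.
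\end{abstract}
\maketitle

An optical frequency comb spans the hyperfine splitting of an atom with a single laser, which makes it a convenient tool for trapped ion quantum logic. Hayes \textit{et al.} \cite{hayes} used a comb to entangle two $^{171}$Yb$^+$ clock qubits with about 8700 weak pulses in $108~\mu$s. Their analysis is perturbative in the pulse area and requires resolved sidebands and the Lamb-Dicke regime. All three restrictions would disappear if a few strong pulses could deliver a perfect spin-dependent kick, pushing two qubit states in opposite directions \cite{poyatos,garcia,duan}. For hyperfine qubits, Raman pulse trains have so far only approximated this operation, in theory as well as in experiment \cite{mizrahi13,mizrahi14,savill}. Kick errors were the main limit on a gate demonstrated with 76\% fidelity \cite{wong}.

In this Letter, we construct an exact kick for clock qubits with nuclear spin $1/2$, and from it exact entangling gates. The kick uses four equal pulses of arbitrary shape, whose parameters follow from one scalar equation. It exists whenever a single pulse of area $\pi$ transfers at least $3/4$ of the qubit population, and a longer sequence covers any nonzero transfer. The word ``exact'' refers to the standard model of such kicks \cite{mizrahi14}: the beams are plane waves, the excited states are adiabatically eliminated, and the ion does not move during a kick. We then remove the last assumption by proving an error bound, and show that exactness can be kept in a weak magnetic field.

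Kicks are traditionally driven by beams with crossed linear polarizations. Each pulse diffracts the ion into many momentum orders, and interference between pulses suppresses the unwanted ones \cite{mizrahi13,mizrahi14}. For equal, equally spaced pulses, Sagaseta \textit{et al.} \cite{sagaseta} find an infidelity that falls roughly as the inverse square of the pulse number. About ten pulses are needed to pass $10^{-3}$, and finite pulse duration causes far more error than ion motion. Liu \textit{et al.} \cite{liu} reach $3\times10^{-9}$ for a frozen ion by numerically optimizing ten pulse amplitudes, and a similar value with a shaped cw pulse. Adiabatic \cite{an} and resonant \cite{torrontegui} kicks have also been proposed.

The work closest to ours is that of Putnam \textit{et al.} \cite{putnam}, who eliminated diffraction for a Zeeman qubit without nuclear spin by pairing a circularly polarized beam with a $\pi$-polarized one. The light shift of the circular beam limited their kick fidelity to 0.95. We adopt their polarizations. For a clock qubit this creates two further problems: the light couples all four ground states, and the hyperfine interaction entangles the electron with the nucleus during each pulse. We cancel the light shift and this entanglement together.

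To see why the polarization matters, let $r$ be the ion's coordinate along the wavevector difference of the beams, which has magnitude $k$ ($\hbar=1$). With crossed linear polarizations, an instantaneous pulse acts as $\exp[-i\sin(kr+\phi_j)G_j]$ for a Hermitian spin matrix $G_j$ \cite{mizrahi14}. Allow any finite number of such pulses, with arbitrary position-independent unitaries between them. \emph{The product is either independent of $r$ or contains infinitely many momentum orders.} It is therefore never an exact kick.

Indeed, expanding each $G_j$ in its spectral projectors gives
\begin{equation}
U=\sum_c U_c\,e^{cw-c^*/w},\qquad w=e^{ikr},
\label{eq:nogo}
\end{equation}
with constant matrices $U_c$ and finitely many distinct complex numbers $c$. If $U$ has finitely many orders, it is a Laurent polynomial in $w$, and Eq.~(\ref{eq:nogo}) continues to all complex $w\neq0$. It then suffices to show that the exponentials are linearly independent over the rational functions, since this forces $U=U_0$. Suppose they are not, and take a shortest relation $\sum_cR_c(w)e^{cw-c^*/w}=0$, normalized so that some $R_{c_0}=1$. Applying $d/dw-c_0-c_0^*/w^2$ removes that term and replaces every other $R_c$ by
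\begin{equation}
R_c'+\left[c-c_0+(c-c_0)^*/w^2\right]R_c .
\end{equation}
This is nonzero, because $R_c'/R_c\to0$ as $w\to\infty$. We have found a shorter relation, which is a contradiction.

Consider now the full $^2S_{1/2}$ level, with electron spin $\vb S$, nuclear spin $\vb I$ and $\vb F=\vb S+\vb I$. The hyperfine interaction $\omega_0\vb I\cdot\vb S$ has period $T_0=2\pi/\omega_0$, which is 79.1~ps in $^{171}$Yb$^+$. The clock states are the singlet $\ket0$ and $\ket1=2S_z\ket0$. On the qubit, $2S_z$ is thus the Pauli operator $X=\ket0\bra1+\ket1\bra0$.

Far-detuned light of complex amplitude $\vb E$ produces a scalar shift proportional to $|\vb E|^2$ and a vector shift $\kappa\,\mathrm{Im}(\vb E^*\times\vb E)\cdot\vb S$ \cite{cohen}. We use two perpendicular beams with a common envelope. The first travels along $z$ with circular polarization, and the second is polarized along $z$:
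\begin{equation}
\vb E=-E_1\frac{\hat{\vb x}+i\hat{\vb y}}{\sqrt2}e^{i\vb k_1\cdot\vb r}
+E_2\hat{\vb z}\,e^{i\vb k_2\cdot\vb r}.
\end{equation}
The scalar shift is uniform in space and can be dropped. If $\xi=kr$ is the phase difference between the beams, then
\begin{equation}
\mathrm{Im}(\vb E^*\times\vb E)=E_1^2\hat{\vb z}+\sqrt2E_1E_2(\hat{\vb x}\cos\xi+\hat{\vb y}\sin\xi).
\end{equation}
A single pulse is therefore described by
\begin{gather}
H=\omega_0\vb I\cdot\vb S+\theta f(t)\,\vb n\cdot\vb S,\label{eq:H}\\
\vb n=(\cos\beta\cos\xi,\ \cos\beta\sin\xi,\ \sin\beta),\nonumber
\end{gather}
where $\theta$ is the pulse area and $\tan\beta=E_1/(\sqrt2E_2)$. The envelope $f\ge0$ has unit integral and finite duration, and successive pulses do not overlap. We have taken $\kappa>0$; for $\kappa<0$ one reverses the helicity and the sign of $\xi$.

The tilt $\beta$ is the light shift of the circular beam. A wavelength that nulls it was suggested in Ref.~\cite{putnam}, but rotational invariance ties this shift and the Raman coupling to the same coefficient $\kappa$. We therefore keep $\beta$ as a design parameter.

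Changing $\xi$ merely rotates $H$ about $z$. Any train of these pulses consequently has a propagator of the form
\begin{equation}
U(\xi)=e^{-i\xi F_z}U(0)\,e^{i\xi F_z}.
\label{eq:symmetry}
\end{equation}
Suppose that $U(0)=K$ anticommutes with $S_z$ and commutes with $I_z$, so that it flips the electron but not the nucleus. Then
\begin{equation}
U(kr)=K\,e^{2ikrS_z}
\label{eq:kick}
\end{equation}
at every position. This is the kick we seek. The qubit states $(\ket0\pm\ket1)/\sqrt2$ receive momenta $\pm k$ and are moved to $\ket{F=1,m_F=\mp1}$, from which the next kick returns them to the clock states. It remains to produce $K$, and for this we set $\xi=0$.

For real vectors $\vb u$, define the triplet states $\ket{\vb u}=-2i\,\vb u\cdot\vb S\ket0$. The Pauli algebra and $\vb F\ket0=0$ give
\begin{align}
-2i\,\vb n\cdot\vb S\ket0&=\ket{\vb n}=2i\,\vb n\cdot\vb I\ket0,\nonumber\\
-2i\,\vb n\cdot\vb S\ket{\vb u}&=-(\vb n\cdot\vb u)\ket0+\ket{\vb n\times\vb u},\label{eq:algebra}\\
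-2i\,\vb n\cdot\vb I\ket{\vb u}&=+(\vb n\cdot\vb u)\ket0+\ket{\vb n\times\vb u}.\nonumber
\end{align}
We work in the interaction picture of the hyperfine term, referred to a time $t_0$. A pulse acts separately on two planes. The triplet states perpendicular to $\vb n$ are degenerate, so their plane is rotated by exactly $\theta/2$. In the basis $\ket0,\ket{\vb n}$ the generator is traceless, and the pulse acts as
\begin{equation}
\begin{pmatrix}a&-b^*\\ b&a^*\end{pmatrix},\qquad |a|^2+|b|^2=1.
\label{eq:single}
\end{equation}
The amplitudes are continuous in $\theta$ and independent of $\vb n$. Taking $\vb n=\hat{\vb z}$ shows that $|b|^2$ is the qubit transition probability for one circularly polarized pulse, as measured in Ref.~\cite{campbell}. We call its value at $\theta=\pi$ the single-pulse transfer $P$. Since $\arcsin|b|$ grows at a rate of at most $\theta f/2$, we also have $|b|\le\sin(\theta/2)$ for $\theta\le\pi$.

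The first step is to undo the entanglement of electron and nucleus with a second pulse. (A delayed second pulse was used in Ref.~\cite{campbell} to complete a qubit rotation.) A delay $t_1$ multiplies $b$ by $e^{i\omega_0t_1}$, so the upper left element for the pair is $a^2-|b|^2e^{-i\omega_0t_1}$. We require it to be real:
\begin{equation}
a^2-|b|^2e^{-i\omega_0t_1}=\cos\gamma .
\label{eq:delay}
\end{equation}
Changing $t_0$ changes only the phase of the off-diagonal elements, and we fix $t_0$ modulo $T_0$ so that the lower left one is $\sin\gamma$. The pair then rotates one plane by $\gamma$ and the other by $\theta$. By Eq.~(\ref{eq:algebra}), it equals the product
\begin{equation}
B=e^{-i\mu\,\vb n\cdot\vb S}e^{-i\nu\,\vb n\cdot\vb I},\quad
\mu=\theta+\gamma,\quad \nu=\theta-\gamma .
\label{eq:pair}
\end{equation}
The finite pulse duration has thus been converted into a rotation of the nucleus.

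The second step is a composite rotation \cite{levitt} that flips one spin and not the other, a task familiar from zero-field NMR \cite{bodenstedt}. We repeat the pair after a multiple of $T_0$, with the relative phase of the beams advanced by $\varphi$. The four pulses give
\begin{equation}
K=e^{-i\varphi F_z}Be^{i\varphi F_z}B=M(\mu)\otimes M(\nu),
\end{equation}
where the two factors act on the electron and the nucleus. Put $A_\lambda=\cos\frac\lambda2-i\sin\beta\sin\frac\lambda2$ and $C_\lambda=\cos\beta\sin\frac\lambda2$. Multiplying the two SU(2) matrices yields
\begin{align}
M_{\uparrow\uparrow}(\lambda)&=A_\lambda^2-C_\lambda^2e^{-i\varphi},\\
M_{\downarrow\uparrow}(\lambda)&=-iC_\lambda\left(A_\lambda e^{i\varphi}+A_\lambda^*\right).
\end{align}
The electron is flipped, $M_{\uparrow\uparrow}(\mu)=0$, if
\begin{equation}
\tan^2\beta=-\cos\mu,\qquad e^{-i\varphi}=2A_\mu^2 .
\label{eq:settings}
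\end{equation}
Here the first condition makes $C_\mu^2=|A_\mu|^2=1/2$, so the second defines a real $\varphi$. With these choices, $M_{\downarrow\uparrow}(\nu)=-2iC_\nu\,\mathrm{Re}(A_\nu A_\mu^*)/A_\mu$. Using $2\sin^2\beta\sin^2(\mu/2)=-\cos\mu$, we find
\begin{equation}
\mathrm{Re}(A_\nu A_\mu^*)=\frac{\sin(\mu-\nu/2)}{2\sin(\mu/2)} .
\end{equation}
The nucleus is therefore not flipped if $\mu-\nu/2=\pi$, that is, if $\gamma=(2\pi-\theta)/3$. Taking moduli in Eq.~(\ref{eq:delay}) leaves a single condition on the pulse area,
\begin{equation}
\left|a(\theta)^2-\cos\frac{2\pi-\theta}{3}\right|=1-|a(\theta)|^2 .
\label{eq:area}
\end{equation}

\emph{For every envelope with $P\ge3/4$, Eq.~(\ref{eq:area}) has a root in $[\pi/2,\pi]$, and four pulses of that area give the exact kick of Eq.~(\ref{eq:kick}).} At $\theta=\pi/2$ the left side of Eq.~(\ref{eq:area}) is $|a|^2\ge1/2$, which is at least the right side. At $\theta=\pi$ the left side is at most $|a|^2+1/2\le3/4$, and the right side is at least $3/4$. Continuity supplies a root. There $b\neq0$, since $|a|=1$ would make the left side at least $1/2$, and so Eq.~(\ref{eq:delay}) determines $t_1$ modulo $T_0$. Finally, $\mu=2(\pi+\theta)/3$ lies in $[\pi,4\pi/3]$, so Eq.~(\ref{eq:settings}) can be met. It calls for an intensity ratio $E_1^2/E_2^2=-2\cos\mu$ between 1 and 2.

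Two delay lines can produce this burst from one laser pulse, with a retarder in the second supplying $\varphi$. If each pulse lasts less than $T_0/2$, a pair fits within $2T_0$ and the burst within $4T_0=0.32$~ns. For very short pulses the solution is $\theta=\pi/2$, $\beta=\pi/4$ and $\varphi=\pi$, with the pulses spaced by $T_0$. For $f\propto\mathrm{sech}(\pi t/\tau)$ with negligible tails, $P=\mathrm{sech}^2(\omega_0\tau/2)$ \cite{rosen,mizrahi14}. The condition $P\ge3/4$ then reads $\tau\le(\ln3)/\omega_0=13.8$~ps, which includes both the 1~ps pulses of Ref.~\cite{hayes} and common 10~ps lasers.

Longer pulses only require a longer burst. Write $P=\sin^2(\rho/2)$ with $0<\rho\le\pi$, and take an odd $L\ge3$ with $L\rho\ge\pi$. \emph{Then $2L$ pulses of area $\pi$ give an exact kick.} Call $2\arcsin|b|$ the tipping angle of a matrix of the form (\ref{eq:single}). Two such matrices combine to give the diagonal element $a_1a_2-b_1b_2^*e^{-i\omega_0t}$. A suitable delay $t$ therefore adds their tipping angles, if the sum is at most $\pi$. It can also give two equal pulses any tipping angle from 0 to $\min(2\rho,2\pi-2\rho)$. Form $(L-1)/2$ pairs with tipping angle $2(\pi-\rho)/(L-1)$, which lies in this range, and add them to the remaining pulse. The total tipping angle is $\pi$. For a suitable $t_0$ both planes are then rotated by $L\pi/2$, so the block equals $\pm e^{-i\pi\vb n\cdot\vb S}$. Up to sign, this is the product in Eq.~(\ref{eq:pair}) with $\mu=\pi$ and $\nu=0$. Two blocks with $\beta=\pi/4$ and $\varphi=\pi$ complete the kick.

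To entangle two ions of mass $m$, we illuminate them equally with an even number $N$ of bursts. Burst $j=0,\dots,N-1$ acts as an instantaneous kick at its reference time, now written $t_j$. Reversing the helicity of the first beam rotates $\vb n$ by $\pi$ about $y$, which reverses the exponent in Eq.~(\ref{eq:kick}). Let $h_j=\pm1$ be the helicity of burst $j$.

After an odd number of bursts the ions occupy $m_F=\pm1$, where hyperfine evolution is a global phase. After an even number they occupy the clock states, and we make these intervals multiples of $T_0$. Hyperfine evolution then drops out altogether. Each $K$ anticommutes with $S_z$, so moving all of them to the left leaves the time-ordered product of
\begin{equation}
e^{iQ_j},\qquad Q_j=s_jk\left[X_1r_1(t_j)+X_2r_2(t_j)\right],
\end{equation}
where $s_j=(-1)^jh_j$ and $r_{1,2}(t)$ are the freely evolving displacements from equilibrium. The product of the $K$'s commutes with $S_z$ and $I_z$, so it is a rotation about $X$ on each qubit. The optical phases at the equilibrium positions add to these rotations in proportion to $\sum_js_j$.

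In a harmonic trap, $r_{1,2}=(r_c\pm r_d)/\sqrt2$, with common and differential modes of frequencies $\omega_c$ and $\omega_d$. Each mode obeys $[r_\alpha(t),r_\alpha(t')]=-i\sin[\omega_\alpha(t-t')]/m\omega_\alpha$. The commutators $[Q_j,Q_l]$ thus commute with every $Q$, and the product is exactly $\exp(i\sum_jQ_j-\frac12\sum_{j>l}[Q_j,Q_l])$. This gives the gate conditions of Ref.~\cite{garcia}. If
\begin{equation}
\sum_js_je^{i\omega_ct_j}=\sum_js_je^{i\omega_dt_j}=0,
\label{eq:closure}
\end{equation}
then $\sum_jQ_j=0$. Up to single-qubit rotations, the qubits undergo $e^{i\Theta X_1X_2}$ for every motional state, with
\begin{equation}
\Theta=\omega_R\sum_{j>l}s_js_l\left[\frac{\sin\omega_ct_{jl}}{\omega_c}-\frac{\sin\omega_dt_{jl}}{\omega_d}\right].
\label{eq:phase}
\end{equation}
Here $t_{jl}=t_j-t_l$ and $\omega_R=k^2/2m$. The gate is maximally entangling when $\Theta=\pi/4$.

An unmodulated comb can meet these conditions. Keep the helicity fixed, so that $s_j=(-1)^j$, and pick pulses at $t_j=jT$ with $T$ a multiple of $T_0$. For transverse modes, $\omega_d^2=\omega_c^2-\omega_{\rm ax}^2$, where $\omega_{\rm ax}$ is the axial frequency. The trap can therefore be tuned to $\omega_{c,d}T=\pi\pm2\pi/N$ for any even $N\ge4$. Both sums in Eq.~(\ref{eq:closure}) then run over the $N$th roots of unity and vanish. Since $\sum_{l=1}^{N-1}(N-l)\sin(2\pi l/N)=\frac N2\cot\frac\pi N$,
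\begin{equation}
\Theta=\omega_RT\,\frac{N^3\cot(\pi/N)}{\pi(N^2-4)} .
\end{equation}
Because $\sum_js_j=0$, this gate does not depend on the optical phase at either ion.

For $^{171}$Yb$^+$ at 355~nm, $\omega_R=1.164\times10^5~\mathrm{s}^{-1}$. With $N=8$ we obtain $\Theta=\pi/4$ at $T=1.03~\mu$s and $(\omega_c,\omega_{\rm ax},\omega_d)/2\pi=(607,486,364)$~kHz. The gate takes $7.2~\mu$s and uses eight laser pulses. Rounding $T$ to a multiple of $T_0$ is compensated by changing the wavelength by at most two parts in $10^5$.

Switching the helicity gives a gate shorter than the trap period. Take axial modes, $\omega_d=\sqrt3\,\omega_c$, and set all $s_j=1$. Apply four groups of five bursts, with spacing $T$ inside a group, starting at $0$, $\pi/\omega_d$, $\pi/\omega_c$ and $\pi/\omega_c+\pi/\omega_d$. (This span of 0.79 trap periods is known from gates with resonant kicks \cite{torrontegui}.) The sums in Eq.~(\ref{eq:closure}) contain the factor $(1+e^{i\pi\omega/\omega_c})(1+e^{i\pi\omega/\omega_d})$, which vanishes for both modes. The hyperfine condition holds if $T$ and $\pi/\omega_c-\pi/\omega_d$ are multiples of $T_0$. Equation~(\ref{eq:phase}) becomes
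\begin{multline}
\frac{\Theta\,\omega_c}{\omega_R}=2\sin\frac{\pi}{\sqrt3}\,\frac{\sin^2(5\omega_cT/2)}{\sin^2(\omega_cT/2)}\\
+4\sum_{l=1}^4(5-l)\left[\sin l\omega_cT-\frac{\sin l\omega_dT}{\sqrt3}\right].
\end{multline}
For $T=12.4$~ns we find $\Theta=\pi/4$ at $\omega_c/2\pi=1.13$~MHz, again with a fine adjustment of the wavelength. The gate lasts $0.75~\mu$s, while the trap period is $0.88~\mu$s. In this case the single-qubit rotations do depend on the optical phase.

We next bound the error from motion during a burst, for any trapping potential, including one with micromotion. Let $V_\perp(t)$ be the sum of $\theta f\cos\beta$ over the pulses of the burst, and define
\begin{equation}
\tau_*=\frac12\int V_\perp(t)\,|t-t_0|\,dt .
\end{equation}
Choose a time window containing the burst and $t_0$. Let $\psi_{\rm id}$ be the state produced by an ideal kick at $t_0$, and let $v$ be the largest rms velocity of the ion during that ideal evolution. \emph{The true state at the end of the window satisfies}
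\begin{equation}
\|\psi-\psi_{\rm id}\|\le\epsilon=\tau_*(kv+3\omega_R),
\label{eq:bound}
\end{equation}
\emph{so the infidelity is at most $\epsilon^2$.} Mixed states are covered by purification.

To prove this, transform with $e^{ikrF_z}$. The spin Hamiltonian becomes independent of position, and the kinetic energy becomes $(p-kF_z)^2/2m$. Then pass to the frame of the $4\times4$ spin propagator $W(t)$. Only the trapping potential and $[p-kZ(t)]^2/2m$ remain, where $Z=W^\dagger F_zW$. The ideal evolution has the same form, with a matrix $Z_{\rm id}$ that jumps at $t_0$. Because the kick is exact for a frozen ion, the two frames agree at both ends of the window.

The hyperfine and light-shift terms commute with $F_z$. The remaining term has norm $V_\perp/2$ and connects $m_F=0$ only to $m_F=\pm1$. Hence the time derivatives of $Z$ and $Z^2$ both have norm at most $V_\perp/2$. Integrating from each end of the window toward $t_0$ gives
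\begin{equation}
\int\|Z-Z_{\rm id}\|\,dt\le\tau_*,\quad\int\|Z^2-Z_{\rm id}^2\|\,dt\le\tau_* .
\end{equation}
The two Hamiltonians differ by
\begin{equation}
\delta H=-\frac km(Z-Z_{\rm id})\,p+\omega_R(Z^2-Z_{\rm id}^2).
\end{equation}
In this frame $\|p\,\psi_{\rm id}\|\le mv+k$. Duhamel's inequality, $\|\psi-\psi_{\rm id}\|\le\int\|\delta H\psi_{\rm id}\|\,dt$, now gives Eq.~(\ref{eq:bound}).

For very short pulses, taking $t_0$ at the second pulse gives $\tau_*=\pi T_0/\sqrt2=0.18$~ns. We use 0.2~ns in the following estimates. Consider a ground-state ion with the parameters of Ref.~\cite{hayes}, namely Lamb-Dicke parameter $\eta=0.1$ and trap frequency $\omega_t/2\pi=1.64$~MHz. Then $\omega_R=\eta^2\omega_t$ and $kv\le\eta\omega_t+2\omega_R$, so $\epsilon^2<10^{-7}$ for every qubit state. This bound includes diffraction, pulse duration and motion together. For the nanosecond trains of Ref.~\cite{sagaseta}, motion alone contributes about $10^{-5}$.

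In a gate, the bounds (\ref{eq:bound}) add over ions and bursts. Each kick raises $v$ by at most $k/m$, so the total is at most $2N\tau_*[kv_0+(N+4)\omega_R]$, where $v_0$ is the thermal rms velocity. For the eight-pulse gate, the infidelity is then below $5\times10^{-5}$ in the ground state and below $2\times10^{-4}$ with ten thermal phonons per mode. These figures assume that all errors add in phase.

Finally, consider small perturbations that respect Eq.~(\ref{eq:symmetry}). They include a bias field along $z$, hyperfine corrections to the light shift, and a fixed imbalance among the four pulses. Assume that the Fourier transform $\tilde f(\omega_0)$ is nonzero, as it is for any pulse shorter than $T_0/2$. \emph{Any sufficiently small, known perturbation of this kind can be canceled exactly by retiming the two pairs and adding finitely many weak pulses before, between and after them.}

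Divide the gate into time slots containing one burst each. It suffices to restore $U(0)$ in each slot up to two phases. One is global. The other multiplies $\ket0$ at the end of the slot where the ion occupies $m_F=\pm1$, and so has no effect. By the implicit function theorem, we need only show that the corrections and these two phases generate all Hermitian $4\times4$ matrices at first order.

A weak pulse can supply a field along any direction $\vb u$. Transverse fields are linear in the complex amplitude $E_1$ at fixed $E_2$, and longitudinal fields come from the first beam alone with adjustable ellipticity. By Eq.~(\ref{eq:algebra}), a pulse delayed by $t$ has a generator proportional to
\begin{equation}
\vb u\cdot\vb F+\left[i\tilde f(\omega_0)e^{i\omega_0t}\ket{\vb u}\bra0+\mathrm{h.c.}\right].
\end{equation}
Three delays that differ modulo $T_0$ separate the constant term and the two quadratures. In the basis $\ket0,\ket{\hat{\vb x}},\ket{\hat{\vb y}},\ket{\hat{\vb z}}$, this gives all imaginary Hermitian matrices and all $\ket{\vb u}\bra0+\ket0\bra{\vb u}$.

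Both pairs are real orthogonal matrices in this basis. Referred to the interval between them, the singlet at the three correction sites becomes
\begin{gather}
\ket{g_1}=\cos\gamma\ket0+\sin\gamma\ket{\vb n},\qquad\ket{g_2}=\ket0,\nonumber\\
\ket{g_3}=\cos\gamma\ket0-\sin\gamma\ket{\vb n'},
\end{gather}
where $\vb n'$ is the axis of the second pair. We thus obtain $\ket{g_i}\bra\chi+\ket\chi\bra{g_i}$ for every real $\chi\perp g_i$. Retiming the pairs gives the differences of the projectors $\ket{g_i}\bra{g_i}$, and the free phase on $\ket0$ gives one of these projectors. Hence $\chi$ may be any real vector.

Now $\gamma\in[\pi/3,\pi/2]$, $0<\beta<\pi/2$ and $e^{i\varphi}\neq1$, so the three $g_i$ are linearly independent. These generators therefore span all real symmetric matrices with zero expectation value in the state orthogonal to the $g_i$. The global phase supplies the last dimension, which completes the proof. This is a local result, and we have not determined the largest field for which it holds.

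We have shown that a few pulses from a frequency comb can kick and entangle clock qubits with no error from diffraction or pulse duration. The cost in optical power is small. A short-pulse burst needs $\kappa\int(E_1^2+E_2^2)\,dt=3\pi/\sqrt2$, which is 6\% more than the value $2\pi$ for a long train with crossed linear polarizations. Perpendicular beams do, however, transfer less momentum than counterpropagating ones by a factor $\sqrt2$. Our results are analytical and have not been tested experimentally. Photon scattering, intensity noise, impure polarization and field noise while the ions occupy $m_F=\pm1$ remain as sources of error, and the two gate examples assume a static harmonic trap. Since Eq.~(\ref{eq:kick}) does not refer to the trap, the same burst can serve as the elementary step of gates designed for long ion chains \cite{duan,savill}.

\begin{thebibliography}{99}
\bibitem{hayes} D. Hayes \textit{et al.}, Phys. Rev. Lett. \textbf{104}, 140501 (2010); arXiv:1001.2127.
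\bibitem{poyatos} J. F. Poyatos, J. I. Cirac, R. Blatt, and P. Zoller, Phys. Rev. A \textbf{54}, 1532 (1996).
\bibitem{garcia} J. J. Garc\'ia-Ripoll, P. Zoller, and J. I. Cirac, Phys. Rev. Lett. \textbf{91}, 157901 (2003).
\bibitem{duan} L.-M. Duan, Phys. Rev. Lett. \textbf{93}, 100502 (2004).
\bibitem{mizrahi13} J. Mizrahi \textit{et al.}, Phys. Rev. Lett. \textbf{110}, 203001 (2013).
\bibitem{mizrahi14} J. Mizrahi \textit{et al.}, Appl. Phys. B \textbf{114}, 45 (2014); arXiv:1307.0557.
\bibitem{savill} I. Savill-Brown \textit{et al.}, arXiv:2508.07593.
\bibitem{wong} J. D. Wong-Campos, S. A. Moses, K. G. Johnson, and C. Monroe, Phys. Rev. Lett. \textbf{119}, 230501 (2017).
\bibitem{sagaseta} C. Sagaseta, H. Liu, V. D. Vaidya, C. R. Viteri, J. J. Garc\'ia-Ripoll, and E. Torrontegui, arXiv:2605.31409.
\bibitem{liu} H. Liu \textit{et al.}, arXiv:2511.15959.
\bibitem{an} E.-T. An, H.-Q. Zhang, Y.-F. Huang, C.-F. Li, and J.-M. Cui, arXiv:2511.04893.
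\bibitem{torrontegui} E. Torrontegui, D. Heinrich, M. I. Hussain, R. Blatt, and J. J. Garc\'ia-Ripoll, arXiv:2007.00734; M. I. Hussain \textit{et al.}, arXiv:2007.03404.
\bibitem{putnam} R. Putnam, A. D. West, W. C. Campbell, and P. Hamilton, Phys. Rev. A \textbf{109}, 032614 (2024); arXiv:2307.11287.
\bibitem{cohen} C. Cohen-Tannoudji and J. Dupont-Roc, Phys. Rev. A \textbf{5}, 968 (1972).
\bibitem{campbell} W. C. Campbell \textit{et al.}, Phys. Rev. Lett. \textbf{105}, 090502 (2010).
\bibitem{levitt} M. H. Levitt, Prog. Nucl. Magn. Reson. Spectrosc. \textbf{18}, 61 (1986).
\bibitem{bodenstedt} S. Bodenstedt, M. W. Mitchell, and M. C. D. Tayler, arXiv:2112.08536.
\bibitem{rosen} N. Rosen and C. Zener, Phys. Rev. \textbf{40}, 502 (1932).
\end{thebibliography}
\end{document}
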